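\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\sep}{^{\rm sep}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Approximation in henselizations by weighted traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuhlmann has shown that if $a\notin K$ lies in the henselization of a
valued field $(K,v)$, then a coset of a non-trivial convex subgroup is
cofinal in the set of values $v(a-c)$, $c\in K$. We give a short proof,
without induction, completions or Hensel's Lemma, by approximating $a$
with weighted means of its conjugates. The proof determines this set of
values explicitly. It also yields Kuhlmann's criterion for an extension
not to be linearly disjoint from the henselization.
\end{abstract}
\maketitle

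\section{Introduction}
A valued field of rank 1 is dense in its henselization. In higher rank
density can fail, and Kuhlmann \cite{Ku2}, answering a question of
Teissier, found the statement that takes its place. Our aim is to prove
his theorem by a direct computation with the conjugates of the element
to be approximated.

Let $(K,v)$ be any valued field, with value group $vK$. Fix an extension
of $v$ to the algebraic closure $\tilde K$, and let
$K^h\subseteq\tilde K$ be the corresponding henselization. For
$a\in\tilde K$, put
\[
v(a-K)\>:=\>\{v(a-c)\mid c\in K\}\;.
\]
As in \cite{Ku2}, the element $a$ is said to be \textbf{weakly
distinguished over $K$} if $v(a-K)$ has a cofinal subset of the form
$\alpha+\Delta$, where $\alpha\in vK$ and $\Delta\ne\{0\}$ is a convex
subgroup of $vK$. An extension of valued fields is \textbf{immediate}
if it enlarges neither the value group nor the residue field.

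\begin{theorem}[Kuhlmann]\label{MT1}
All elements of $K^h\setminus K$ are weakly distinguished over $K$, and
the extension $(K^h|K,v)$ is immediate.
\end{theorem}

We will read this off from a formula for $v(a-K)$. Take
$a\in K^h\setminus K$, set $L=K(a)$, and let $\Sigma$ be the set of
$K$-embeddings of $L$ in $\tilde K$ other than the inclusion. For
$\sigma\in\Sigma$, define
\begin{equation}\label{defs}
\begin{aligned}
\beta_\sigma&:=v(a-\sigma a)\;,\\
H_\sigma&:=\{vx-v\sigma x\mid x\in L^\times\}\;,\\
S_\sigma&:=\{\gamma\in v\tilde K\mid \gamma\leq\beta_\sigma+\eta
\text{ for some }\eta\in H_\sigma\}\;.
\end{aligned}
\end{equation}
Being the image of a homomorphism, $H_\sigma$ is a subgroup of
$v\tilde K$.

\begin{theorem}\label{formula}
For every $a\in K^h\setminus K$,
\[
v(a-K)\>=\>vK\cap\bigcap_{\sigma\in\Sigma}S_\sigma\;.
\]
\end{theorem}

The groups $H_\sigma$ will turn out to be non-trivial. In rank 1 the
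formula therefore reads $v(a-K)=vK$, which is the density mentioned
above.

The proof has two halves. The ultrametric triangle law shows that every
$v(a-c)$ lies in every $S_\sigma$. Conversely, each value common to all
$S_\sigma$ is exceeded by $v(a-c)$ for a weighted mean
$c=\Tr(ea)/\Tr(e)$, with an explicit $e\in L$. The same two estimates
give the second theorem of \cite{Ku2}, which is applied in \cite{Ku1} to
Artin--Schreier defect extensions:

\begin{theorem}[Kuhlmann]\label{MT2}
Suppose that $z\in\tilde K\setminus K$ and $a\in K^h$ satisfy
$v(z-a)>v(a-c)$ for all $c\in K$. Then
\[
[K^h(z):K^h]\><\>[K(z):K]\;.
\]
Thus $K(z)|K$ is not linearly disjoint from $K^h|K$, and it cannot be
purely inseparable.
\end{theorem}

We know of three published proofs of Theorem~\ref{MT1}. The one in
\cite[Section~4]{Ku2} follows Zariski and Samuel \cite{ZS}. It uses
induction on the number of extensions of $v$, the decomposition and
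inertia fields of a coarsening, and the Strong Approximation Theorem in
a residue field. The one in \cite[Section~5]{Ku2} builds $K^h$ by a
transfinite sequence of specially chosen simple extensions. De Felipe
and Teissier \cite[Theorem~4.4]{FT} derive the theorem from their
analysis of the Newton--Hensel algorithm, which involves pseudo Cauchy
sequences and a reduction to finite rank. (The simplification of their
work in \cite{ALN} concerns their theorem on henselizations of local
domains.) For immediacy alone, short proofs are well known; see
\cite{Ax} and \cite[Section~5.2]{EP}. We do not assume it.

Our tools are classical. Traces are used in \cite[Lemma~4.1]{Ku2} to
approximate $a$ when the extensions of $v$ are independent. Averaging
against an element of trace 1 is familiar from the additive form of
Hilbert's Theorem~90 and from Tate's work \cite{T}. Lemma~\ref{weight}
below is a weak form of Ribenboim's approximation theorem \cite{R}; we
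prove it directly, with the fractions $1/(1+y)$ of Artin and Whaples
\cite{AW}. What we add is the observation that the weighted means
exhaust the obvious upper bound, whether or not the extensions of $v$
are independent. This is what removes the induction. We are not aware of
an earlier statement of Theorem~\ref{formula}.

\section{Some preliminaries}\label{sectprel}
Let $\mathcal O$ be the valuation ring of $v$ on the separable closure
$K\sep$. The proofs of Theorems~\ref{MT1} and~\ref{formula} use only the
following three facts from valuation theory, the last of which often
serves as the definition of $K^h$.
\begin{itemize}
\item[(F1)] The group $v\tilde K/vK$ is a torsion group
\cite[Section~3.2]{EP}.
\item[(F2)] If $N|F$ is a Galois extension, then two valuation rings of
$N$ with the same intersection with $F$ are conjugate under $\Gal(N|F)$
\cite[Theorem~3.2.15]{EP}.
\item[(F3)] $K^h$ is the fixed field of
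$\{\tau\in\Gal(K\sep|K)\mid\tau\mathcal O=\mathcal O\}$
\cite[Section~5.2]{EP}.
\end{itemize}

In this section and the next, we fix $a\in K^h\setminus K$ and keep the
notation (\ref{defs}). Since $L=K(a)$ is a proper finite separable
extension of $K$, the set $\Sigma$ is finite and non-empty, and the
trace of $L|K$ is given by
\[
\Tr(x)\>=\>x+\sum_{\sigma\in\Sigma}\sigma x\;.
\]
For $\sigma\in\Sigma$ we have $\sigma a\ne a$, so
$\beta_\sigma\ne\infty$.

\begin{lemma}\label{nontriv}
For each $\sigma\in\Sigma$, the group $H_\sigma$ is non-trivial.
\end{lemma}
\begin{proof}
Extend $\sigma$ to an automorphism of $K\sep$. If $H_\sigma=\{0\}$, then
$\sigma^{-1}\mathcal O\cap L=\mathcal O\cap L$. By (F2), there is
$\tau\in\Gal(K\sep|L)$ with $\tau\mathcal O=\sigma^{-1}\mathcal O$. Then
$\sigma\tau\mathcal O=\mathcal O$, and (F3) gives
$a=\sigma\tau a=\sigma a$, a contradiction.
\end{proof}

The next lemma supplies the weights.

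\begin{lemma}\label{weight}
Let a positive $\eta_\sigma\in H_\sigma$ be given for each
$\sigma\in\Sigma$. Then there is $e\in L$ such that $ve=0$ and
$v\sigma e\geq\eta_\sigma$ for all $\sigma\in\Sigma$.
\end{lemma}
\begin{proof}
Fix $\sigma$ and write $\eta_\sigma=vx-v\sigma x$ with $x\in L^\times$.
Let $\rho$ be the largest of those values $v\tau x$, $\tau\in\Sigma$,
that are smaller than $vx$; thus $v\sigma x\leq\rho<vx$. By (F1), there
are an integer $m\geq1$ and $d\in K^\times$ with $vd=m(vx+\rho)$. Put
$y=x^{2m}/d$. For every $\tau\in\Sigma\cup\{\mathrm{id}\}$, we have
$v\tau x\geq vx$ or $v\tau x\leq\rho$, and hence
\[
v\tau y\>=\>m(2v\tau x-vx-\rho)\>\ne\>0\;.
\]
Therefore $e_\sigma:=1/(1+y)$ is defined and satisfies
\[
v\tau e_\sigma\>=\>\max\{0,-v\tau y\}\>\geq\>0
\qquad\text{for all }\tau\in\Sigma\cup\{\mathrm{id}\}\;.
\]
From $vy=m(vx-\rho)>0$ we get $ve_\sigma=0$. From
$-v\sigma y=m(\eta_\sigma+\rho-v\sigma x)\geq\eta_\sigma$ we get
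$v\sigma e_\sigma\geq\eta_\sigma$. So the product
$e=\prod_{\sigma\in\Sigma}e_\sigma$ is as required.
\end{proof}

\section{Approximation by weighted traces}\label{secttrace}
We write $S=\bigcap_{\sigma\in\Sigma}S_\sigma$. The $S_\sigma$ are
finitely many initial segments of the ordered set $v\tilde K$, so they
form a finite chain under inclusion. Consequently,
\begin{equation}\label{least}
S\>=\>S_\sigma\qquad\text{for some }\sigma\in\Sigma\;.
\end{equation}

\begin{lemma}\label{upper}
For every $c\in K$, we have $v(a-c)\in S$.
\end{lemma}
\begin{proof}
Put $x=a-c\in L^\times$ and take any $\sigma\in\Sigma$. If
$vx\leq\beta_\sigma$, then $vx\in S_\sigma$. Otherwise,
$\sigma x=x-(a-\sigma a)$ has value $\beta_\sigma$, and again
$vx=\beta_\sigma+(vx-v\sigma x)\in S_\sigma$.
\end{proof}

\begin{lemma}\label{lower}
For every $\gamma\in S$, there is $c\in K$ with $v(a-c)>\gamma$.
\end{lemma}
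\begin{proof}
By Lemma~\ref{nontriv}, no $H_\sigma$ has a largest element. As
$\gamma\in S_\sigma$, we can thus choose a positive
$\eta_\sigma\in H_\sigma$ with $\beta_\sigma+\eta_\sigma>\gamma$, for
each $\sigma\in\Sigma$. Take $e$ from Lemma~\ref{weight}. Since
$ve=0<v\sigma e$ for all $\sigma\in\Sigma$, we have $v\Tr(e)=0$. The
element $c:=\Tr(ea)/\Tr(e)$ of $K$ satisfies
\[
(a-c)\Tr(e)\>=\>a\Tr(e)-\Tr(ea)
\>=\>\sum_{\sigma\in\Sigma}(a-\sigma a)\,\sigma e\;.
\]
Hence
$v(a-c)\geq\min_{\sigma\in\Sigma}(\beta_\sigma+\eta_\sigma)>\gamma$.
\end{proof}

It remains to combine the two estimates.

\begin{proof}[Proof of Theorem~\ref{formula}]
Take $c\in K$. By the two lemmas, $v(a-c)\in S$ and there is $c'\in K$
with $v(a-c')>v(a-c)$. It follows that $v(a-c)=v(c'-c)\in vK$.
Conversely, take $d\in K^\times$ with $vd\in S$. Lemma~\ref{lower}
provides $c\in K$ with $v(a-c)>vd$, and then $vd=v(a-c-d)\in v(a-K)$.
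\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}]
Choose $\sigma$ as in (\ref{least}), and let $\Gamma$ be the convex hull
of $H_\sigma$ in $v\tilde K$. Then $\Delta:=\Gamma\cap vK$ is a convex
subgroup of $vK$, non-trivial by Lemma~\ref{nontriv} and (F1). By the
definition of $S_\sigma$, the coset $\beta_\sigma+\Gamma$ is a final
segment of $S$. Lemma~\ref{lower} gives some $\alpha>\beta_\sigma$ in
$v(a-K)=vK\cap S$, and so $\beta_\sigma+\Gamma=\alpha+\Gamma$.
Intersecting with $vK$, we find that $\alpha+\Delta$ is a non-empty
final segment of $v(a-K)$. Thus $a$ is weakly distinguished over $K$.

Since $va\in S$ by Lemma~\ref{upper}, there is also $c\in K$ with
$v(a-c)>va$. Then $va=vc$, and if $va=0$, then $a$ and $c$ have the same
residue. As $a\in K^h\setminus K$ was arbitrary, $(K^h|K,v)$ is
immediate.
\end{proof}

\section{Proof of Theorem~\ref{MT2}}\label{sectpMT2}
Here we need one more standard fact: $v$ has only one extension from
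$K^h$ to $\tilde K$, so elements of $\tilde K$ that are conjugate over
$K^h$ have the same value \cite[Sections~3.2 and~5.2]{EP}. With it, we
can repeat the argument of Lemma~\ref{upper} for the minimal polynomial
of $z$ in place of $X-c$.

Let $z$ and $a$ be as in the theorem, and put $\delta=v(a-z)$. The
hypothesis rules out $\infty\in v(a-K)$, so $a\notin K$ and
Section~\ref{secttrace} applies. Choose $\sigma$ as in (\ref{least}). By
Lemma~\ref{lower}, $\delta$ is larger than every element of
$S=S_\sigma$. In particular, $\delta>\beta_\sigma$.

Let $f=\prod_{i=1}^n(X-z_i)$ be the minimal polynomial of $z$ over $K$,
and suppose that it is irreducible over $K^h$. Since $n\geq2$, we then
have $f(a)\ne0$. The elements $a-z_i$ are conjugate to $a-z$ over $K^h$,
so all of them have value $\delta$. As $\delta>\beta_\sigma$, all
$\sigma a-z_i=(a-z_i)-(a-\sigma a)$ have value $\beta_\sigma$. Since
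$f(\sigma a)=\sigma(f(a))$, this shows that
\[
n(\delta-\beta_\sigma)\>=\>vf(a)-vf(\sigma a)\>\in\>H_\sigma\;.
\]
But $\delta\leq\beta_\sigma+n(\delta-\beta_\sigma)$, so
$\delta\in S_\sigma$, a contradiction.

Hence $f$ is reducible over $K^h$, which is the asserted inequality of
degrees. Finally, a purely inseparable extension of $K$ is linearly
disjoint from the separable extension $K^h|K$, so $K(z)|K$ is not purely
inseparable. \qed

\end{document}
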